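# Complete reducibility for quantum covering groups by rotating words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark, Hill and Wang proved that integrable modules in category $\mathcal O$ over a quantum covering group are completely reducible, using a quantum Casimir operator built from the quasi-$\mathcal R$-matrix. We give a short proof from the defining relations that uses neither. A singular vector of a Verma module, viewed as a function on words, is cyclically invariant up to explicit scalars. Rotating a word once around gives the constraint for which the Casimir operator is normally used. The same observation gives the uniqueness of the quasi-$\mathcal R$-matrix, whose existence we also prove.

## 1. Introduction

Let $U$ be the quantum covering group of [CHW]; definitions are recalled in §2. That paper states two theorems. The first constructs the quasi-$\mathcal R$-matrix and is used to prove the second, which is our main subject.

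**Theorem A** ([CHW, Theorem 3.3.2]). *For any super Cartan datum, every integrable $U$-module in category $\mathcal O$ is a sum of simple submodules.*

**Known proofs.** The proof in [CHW] follows Lusztig's proof for quantum groups [L, Theorem 6.2.2], which is modelled on Kac's proof for Kac–Moody algebras [K]. It establishes the triangular decomposition, the coproduct and the antipode. It then constructs the quasi-$\mathcal R$-matrix $\Theta$ in a completion of $U\otimes U$ and turns $\Theta$ into a Casimir operator. Finally it decomposes modules into generalized eigenspaces of that operator.

Kang, Kashiwara and Oh [KKO] prove semisimplicity for a closely related family of quantum superalgebras, and Andruskiewitsch, Radford and Schneider [ARS] treat multiparameter quantum groups. Both use a quantum Casimir operator. For bar-consistent data, the twistors of Clark, Fan, Li and Wang [CFLW] identify weight modules for the supergroup and the ordinary quantum group after adjoining $\sqrt{-1}$. This leads back to Lusztig's theorem. All the proofs I know for general Kac–Moody type rest on a Casimir operator.

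**What is new.** The theorems are known; the contribution is the proof. It has three steps.

1. Rotating a word constrains the weight of a singular vector in a Verma module (Lemma 2).
2. An induction extends the constraint to all simple subquotients (Lemma 3).
3. Two distinct dominant weights never satisfy the constraint, and duality then splits off simple summands (§5).

There is no Casimir operator, quasi-$\mathcal R$-matrix, coproduct, antipode, bar involution or infinite sum. Of the triangular decomposition we use only the evident spanning statement $U=U^-U^0U^+$. The super signs need not be tracked in the three steps, because only an exponent of $q$ matters. No result on ordinary quantum groups is assumed, so we also reprove Lusztig's theorem.

The proof of Theorem A occupies §§3–5. In §6 we prove the other theorem of [CHW], on the quasi-$\mathcal R$-matrix. In §7 we classify the simple modules.

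**Credit.** The preliminaries in §§2–3, the rank one calculation and the positivity for dominant weights are standard [L, CHW], as is splitting by duality. All are proved below. Cyclic permutations appear in Frønsdal's study of constants of $q$-differential operators [F]. The principle that maps between standard modules control semisimplicity is familiar for quasi-hereditary algebras; see, for example, [CMPX, §1].

## 2. Definitions

**The data.** A super Cartan datum consists of a finite set $I$, a symmetric $\mathbb Z$-valued bilinear form on $\mathbb Z[I]$, and a parity $p:I\to\{0,1\}$, extended additively. One requires:

- $d_i=i\cdot i/2$ is a positive integer;
- $a_{ij}=i\cdot j/d_i$ is a nonpositive integer for $i\ne j$;
- $a_{ij}$ is even if $p(i)=1$.

We allow the set of odd indices to be empty. The datum is *bar-consistent* if $d_i\equiv p(i)\pmod 2$ for all $i$.

Fix dual lattices $Y,X$ and linearly independent families $i\in Y$, $i'\in X$ with $\langle i,j'\rangle=a_{ij}$. For $\nu=\sum\nu_i i$ put $\nu'=\sum\nu_i i'$ and $\operatorname{ht}\nu=\sum\nu_i$. Write $\mu\le\lambda$ if $\lambda-\mu=\nu'$ with $\nu\in\mathbb N[I]$. A weight $\lambda\in X$ is *dominant* if $\langle i,\lambda\rangle\ge0$ for all $i$.

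The ground ring of [CHW] is $\mathbb Q(q)[\pi]/(\pi^2-1)\cong\mathbb Q(q)\times\mathbb Q(q)$. All algebras and modules split accordingly. We therefore work over $k=\mathbb Q(q)$ with a fixed $\pi\in\{1,-1\}$. Put
$$q_i=q^{d_i},\quad \pi_i=\pi^{p(i)},\quad t_i=\pi_iq_i-q_i^{-1},\quad \kappa_i=\pi_iq_i/t_i,\quad \chi(\alpha,\beta)=\pi^{p(\alpha)p(\beta)}q^{\alpha\cdot\beta}.$$

**The algebra $\mathbf f$.** Let ${}'\mathbf f$ be the free algebra on letters $\theta_i$, graded by $|\theta_i|=i$. Write $p(x)=p(|x|)$. Let $\sigma$ be the linear map reversing words. Define linear maps $\ell_i,r_i$ by summing over the occurrences of $\theta_i$ in a word $w$:
$$\ell_i(w)=\sum_{w=u\theta_iv}\chi(i,|u|)\,uv,\qquad r_i(w)=\sum_{w=u\theta_iv}\chi(i,|v|)\,uv.$$
Define a bilinear form by making words of different lengths orthogonal and setting
$$(\theta_{i_1}\cdots\theta_{i_n},\theta_{j_1}\cdots\theta_{j_n})=\kappa_{i_1}\cdots\kappa_{i_n}\sum_s\ \prod_{a<b,\ s(a)>s(b)}\chi(i_a,i_b).$$
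Here $s$ runs over the permutations with $j_{s(a)}=i_a$ for all $a$. Inverting $s$ shows that the form is symmetric, and reversing the positions shows that it is $\sigma$-invariant. Grouping the terms by $s(1)$ or by $s(n)$ gives
$$(\theta_iy,x)=\kappa_i(y,\ell_ix),\qquad (y\theta_i,x)=\kappa_i(y,r_ix).\tag{1}$$
These identities are instances of the axioms for the form in [CHW, §1.4]. Together with $(1,1)=1$ they determine it, so the two forms agree.

The radical $\mathcal I$ is thus a graded ideal, zero in degree $0$ and stable under $\ell_i,r_i,\sigma$. Put $\mathbf f={}'\mathbf f/\mathcal I$. The form is nondegenerate on each graded piece $\mathbf f_\nu$.

**The algebra $U$.** It has generators $E_i,F_i$ of parity $p(i)$ and commuting even generators $K_h,J_h$ for $h\in Y$. The latter are multiplicative in $h$, with $K_0=J_{2h}=1$. Conjugation by $K_h$ multiplies $E_i$ by $q^{\langle h,i'\rangle}$ and $F_i$ by $q^{-\langle h,i'\rangle}$. The same holds for $J_h$ with $\pi$ in place of $q$. With $A_i=J_{d_ii}K_{d_ii}$ and $B_i=K_{-d_ii}$, one imposes
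$$t_i\bigl(E_iF_j-\pi_i^{p(j)}F_jE_i\bigr)=\delta_{ij}(A_i-B_i).\tag{2}$$
For $x\in{}'\mathbf f$, let $x^+$ and $x^-$ result from substituting $E_i$ and $F_i$, respectively, for $\theta_i$. The last relations are $x^+=x^-=0$ for $x\in\mathcal I$.

Let $U^+$, $U^-$, $U^0$ be generated by the $E_i$, the $F_i$, and the $K_h,J_h$, respectively. Reordering generators gives $U=U^-U^0U^+$. By inspection of the relations, $U$ has an anti-involution $\tau$ that exchanges $E_i$ with $F_i$ and fixes $U^0$. It satisfies $\tau(x^\pm)=\sigma(x)^\mp$.

**Modules.** All modules are weight modules $M=\bigoplus_{\lambda\in X}M^\lambda$, where $K_h$ and $J_h$ act on $M^\lambda$ by $q^{\langle h,\lambda\rangle}$ and $\pi^{\langle h,\lambda\rangle}$. A module is *integrable* if all $E_i,F_i$ act locally nilpotently. It lies in $\mathcal O$ if each vector is killed by all sufficiently long words in the $E_i$.

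A *singular vector* is a nonzero weight vector killed by all $E_i$. A *highest weight module* is a module generated by a singular vector.

Modules in [CHW] also carry a parity grading, which we may ignore. Indeed, Theorem A reduces to modules generated by one homogeneous weight vector. In such a module the weight determines the parity, so every submodule is graded.

Except at the end of §5, we assume
$$\pi^{i\cdot j}=1\quad\text{for all }i,j.\tag{$*$}$$
This holds for all bar-consistent data and whenever $\pi=1$. It makes $J_{d_ii}$ central.

## 3. Verma modules and duals

For homogeneous $x\in{}'\mathbf f$ we have
$$t_i\bigl(x^+F_i-\pi_i^{p(x)}F_ix^+\bigr)=r_i(x)^+A_i-\pi_i^{p(x)-p(i)}B_i\,\ell_i(x)^+.\tag{3}$$
To see this, let $x$ be a word and move $F_i$ to the left using (2). Each factorization $x=u\theta_iv$ contributes $\pi_i^{p(v)}u^+(A_i-B_i)v^+$. Now move $A_i$ to the right and $B_i$ to the left. The relations coming from $\mathcal I$ are not used here.

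**Lemma 1.** *For $\lambda\in X$, the space $\mathbf f$ is a $U$-module $M(\lambda)$ in which $\mathbf f_\nu$ has weight $\lambda-\nu'$ and*
$$F_ix=\theta_ix,\qquad t_iE_ix=A_i\,\ell_i(x)-\pi_i^{p(x)-p(i)}q_i^{-\langle i,\lambda\rangle}r_i(x).\tag{4}$$
*Every module of highest weight $\lambda$ is a quotient of $M(\lambda)$.*

*Proof.* The weight relations are clear, as is $x^-=0$ for $x\in\mathcal I$. Relation (2) follows by substituting
$$\ell_i(\theta_jx)=\delta_{ij}x+\chi(i,j)\theta_j\ell_i(x),\qquad r_i(\theta_jx)=\delta_{ij}\chi(i,|x|)x+\theta_jr_i(x)$$
into (4), since $B_ix=q_i^{-\langle i,\lambda\rangle}q^{i\cdot|x|}x$.

Hence these operators satisfy (3). For $x\in\mathcal I$, the operator $x^+$ kills $1$. It then kills every word, by (3) and induction on the length of the word, because $\mathcal I$ is stable under $\ell_i$ and $r_i$.

If $v$ is singular of weight $\lambda$, then $x\mapsto x^-v$ is a module map $M(\lambda)\to Uv$. Indeed, (2) and $E_iv=0$ determine the action of $E_i$ on each $F_{j_1}\cdots F_{j_n}v$. Its image contains $v$, so it is surjective. ∎

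If $M$ has finite-dimensional weight spaces, its *dual* is $M^\vee=\bigoplus_\lambda(M^\lambda)^*$, with $(u\phi)(m)=\phi(\tau(u)m)$. It has the same weights as $M$. Taking annihilators gives an order-reversing bijection between the submodules of $M$ and those of $M^\vee$.

Say that $\mu$ *occurs* in $M$ if it is a maximal weight of some simple subquotient of $M$. We use three elementary facts.

- For $N\subset M$, a weight occurs in $M$ if and only if it occurs in $N$ or in $M/N$.
- The same weights occur in $M$ and in $M^\vee$, since the dual of a simple subquotient is a simple subquotient with the same weights.
- The weight of a singular vector $v$ in any subquotient of $M$ occurs in $M$. Indeed, the proper submodules of $Uv$ all vanish in that weight, so their sum is the unique maximal submodule of $Uv$.

## 4. Rotation

For $\lambda-\mu=\nu'$ with $\nu\in\mathbb N[I]$, put
$$\Gamma(\lambda,\mu)=\sum_i\nu_id_i\bigl(\langle i,\lambda+\mu\rangle+2\bigr).$$
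Evidently
$$\Gamma(\lambda,\mu)>0\quad\text{if }\lambda>\mu\text{ and both are dominant}.\tag{5}$$
For $\lambda\ge\eta\ge\mu$ we also have
$$\Gamma(\lambda,\mu)=\Gamma(\lambda,\eta)+\Gamma(\eta,\mu).\tag{6}$$
Indeed, if $\lambda-\eta=\alpha'$ and $\eta-\mu=\beta'$, the two sides differ by $\beta\cdot\alpha-\alpha\cdot\beta=0$.

**Lemma 2.** *If $M(\lambda)$ has a singular vector of weight $\mu$, then $\Gamma(\lambda,\mu)=0$.*

*Proof.* Let $x\in\mathbf f_\nu$ be the singular vector. Since $\ell_i(x)$ has weight $\mu+i'$, formula (4) gives
$$r_i(x)=c_i\,\ell_i(x),\qquad c_i=\pm q_i^{\langle i,\lambda+\mu\rangle+2}.$$
By (1), this says that
$$(w\theta_i,x)=c_i\,(\theta_iw,x)\quad\text{for every word }w.$$
Choose a word that pairs nontrivially with $x$. It contains $\theta_i$ exactly $\nu_i$ times. Move its letters one at a time from the end to the front, until each has moved once. We return to the original word, so
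$$1=\prod_ic_i^{\nu_i}=\pm q^{\Gamma(\lambda,\mu)}.$$
Hence $\Gamma(\lambda,\mu)=0$. ∎

**Lemma 3.** *If $\mu$ occurs in a module of highest weight $\lambda$, then $\Gamma(\lambda,\mu)=0$.*

*Proof.* We use induction on the height of $\lambda-\mu$, for all $\lambda$ at once. Suppose $\Gamma(\lambda,\mu)\ne0$; then $\mu<\lambda$. By Lemma 1, $\mu$ occurs in $M(\lambda)$, hence in $D=M(\lambda)^\vee$.

By Lemma 2, the $E_i$ have zero common kernel on $M(\lambda)^\mu$. Transposing gives
$$D^\mu=\sum_iF_iD^{\mu+i'}.\tag{7}$$
Choose a basis $v_1,\dots,v_n$ of the finite-dimensional space $\bigoplus_{\eta>\mu}D^\eta$, consisting of weight vectors, with higher weights listed first. Put $D_0=0$ and $D_s=Uv_1+\dots+Uv_s$. Each nonzero $D_s/D_{s-1}$ is a highest weight module generated by the image of $v_s$.

By (7), $\mu$ is not a weight of $D/D_n$. So $\mu$ occurs in some $D_s/D_{s-1}$. Let $\eta>\mu$ be the weight of $v_s$.

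The vector $v_1$ spans $D^\lambda$ and annihilates every proper submodule of $M(\lambda)$. It therefore lies in every nonzero submodule of $D$. Thus $D_1$ is simple of highest weight $\lambda$, and so $s>1$ and $\eta<\lambda$.

Now $\eta$ occurs in $D$, hence in $M(\lambda)$, and $\mu$ occurs in a module of highest weight $\eta$. By induction $\Gamma(\lambda,\eta)=\Gamma(\eta,\mu)=0$. Then (6) gives $\Gamma(\lambda,\mu)=0$, a contradiction. ∎

## 5. Proof of Theorem A

**Only dominant weights occur in an integrable module.** Let $v\ne0$ have weight $\lambda$, with $E_iv=0$, and put $n=\langle i,\lambda\rangle$. Relation (2) gives
$$\begin{aligned}t_iE_iF_i^{s+1}v&=\sum_{a=0}^s\pi_i^{s-a}\bigl(\pi^{d_in}q_i^{n-2a}-q_i^{2a-n}\bigr)F_i^sv\\&=\bigl(\pi^{d_in}q_i^{n-2s}-\pi_i^sq_i^{-n}\bigr)\Bigl(\sum_{a=0}^s(\pi_iq_i^2)^a\Bigr)F_i^sv.\end{aligned}\tag{8}$$
In an integrable module, take $s$ maximal with $F_i^sv\ne0$. The first factor must vanish, so
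$$n=s\ge0\qquad\text{and}\qquad\pi^{d_in}=\pi_i^n.\tag{9}$$
Subquotients of integrable modules are integrable, so the claim follows. This calculation does not use $(*)$.

**A highest weight module in which only dominant weights occur is simple.** Let $\lambda$ be its highest weight. A nonzero proper submodule would have a maximal weight $\mu<\lambda$, hence a singular vector of weight $\mu$. Both $\lambda$ and $\mu$ occur, so both are dominant. Lemma 3 then contradicts (5).

**Splitting.** It suffices to treat an integrable module $M=Um$ in $\mathcal O$ generated by a weight vector $m$. The space $U^+m$ is finite-dimensional and $M=U^-U^+m$, so $M$ has finite-dimensional weight spaces. We use induction on $\dim U^+m$, the case $m=0$ being trivial.

Choose $0\ne v\in U^+m$ of maximal weight $\lambda$. Then $\lambda$ is a maximal weight of both $M$ and $M^\vee$. Choose $\phi\in(M^\lambda)^*$ with $\phi(v)=1$. Both $v$ and $\phi$ are singular. Only dominant weights occur in $M$, hence also in $M^\vee$, so $Uv$ and $U\phi$ are simple.

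Consequently $N=(U\phi)^\perp$ is a maximal submodule of $M$ that does not contain $v$. Therefore
$$M=Uv\oplus N.$$
The projection $m_1$ of $m$ to $N$ generates $N$. The projection maps $U^+m$ onto $U^+m_1$ and kills $v$, so $\dim U^+m_1<\dim U^+m$. By induction, $N$ is a sum of simple modules. This proves Theorem A under $(*)$.

**Removing $(*)$.** The remaining data are degenerate: any component of the Dynkin diagram on which $(*)$ fails acts trivially on integrable modules.

Suppose $\pi=-1$ and $i\cdot j$ is odd. Then $d_i$ and $a_{ij}$ are odd, so $p(i)=0$. Let $M$ be integrable. Raise any nonzero weight vector by $E_i$ as far as possible and apply (9). This shows that $\langle i,\lambda\rangle$ is even for every weight $\lambda$ of $M$. Since $a_{ij}$ is odd, $E_j$ and $F_j$ act as zero.

Whenever $E_j=F_j=0$ on $M$, relation (2) forces $\langle j,\lambda\rangle=0$ for all weights $\lambda$. Hence $E_l=F_l=0$ for every $l$ with $l\cdot j\ne0$. The vanishing therefore spreads through the component of $j$.

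Delete all such components from $I$, keeping $X$ and $Y$. This does not change the submodules of $M$, and the remaining, possibly empty, datum satisfies $(*)$. Theorem A follows in general. ∎

## 6. The quasi-$\mathcal R$-matrix

Assume the datum is bar-consistent, as [CHW] do whenever the bar involution is involved. Multiply in $U\otimes U$ by
$$(a\otimes b)(c\otimes d)=\pi^{p(b)p(c)}ac\otimes bd.$$
The theorem concerns the coproduct $\Delta$ and its bar conjugate $\overline\Delta$. These are the homomorphisms $U\to U\otimes U$ for which $K_h,J_h$ are group-like and
$$\begin{aligned}\Delta E_i&=E_i\otimes1+A_i\otimes E_i,&\qquad\Delta F_i&=F_i\otimes B_i+1\otimes F_i,\\ \overline\Delta E_i&=E_i\otimes1+B_i\otimes E_i,&\overline\Delta F_i&=F_i\otimes A_i+1\otimes F_i.\end{aligned}$$
Let $U^\pm_\nu$ be the image of $\mathbf f_\nu$ under $x\mapsto x^\pm$. As usual, an identity in the completed tensor product means equality of the components of each pair of weights.

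**Theorem B** ([CHW, Theorem 3.1.1]). *There is a unique family $\Theta_\nu\in U^-_\nu\otimes U^+_\nu$, $\nu\in\mathbb N[I]$, with $\Theta_0=1\otimes1$, such that $\Theta=\sum_\nu\Theta_\nu$ satisfies $\Delta(u)\Theta=\Theta\overline\Delta(u)$ for all $u\in U$. If $\mathcal B_\nu$ is a basis of $\mathbf f_\nu$ with dual basis $\{b^*\}$, then*
$$\Theta_\nu=\gamma_\nu\sum_{b\in\mathcal B_\nu}b^-\otimes b^{*+},\qquad\gamma_\nu=(-1)^{\operatorname{ht}\nu}\,\pi^{\binom{p(\nu)}2}\prod_i(\pi_iq_i)^{\nu_i}.$$

Here $\binom{p(\nu)}2$ is the integer denoted $e(\nu)$ in [CHW]. For existence we adapt the direct check of [J, Chapter 7], using a symmetry so that only one identity needs checking. For uniqueness, Lemma 2 replaces the triangular decomposition.

*Proof. Existence.* Define $\Theta$ by the formula, which is independent of the bases. It suffices to check the identity on generators, and it is clear for $K_h,J_h$. For $F_i$ it reads
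$$\Theta_\nu(1\otimes F_i)-(1\otimes F_i)\Theta_\nu=(F_i\otimes B_i)\Theta_\beta-\Theta_\beta(F_i\otimes A_i),\qquad\beta=\nu-i.\tag{10}$$
If $\nu_i=0$, we set $\Theta_\beta=0$, and both sides vanish. Otherwise we have
$$\kappa_i\sum_{b\in\mathcal B_\nu}b\otimes r_i(b^*)=\sum_{b\in\mathcal B_\beta}b\theta_i\otimes b^*,\qquad\kappa_i\sum_{b\in\mathcal B_\nu}b\otimes\ell_i(b^*)=\sum_{b\in\mathcal B_\beta}\theta_ib\otimes b^*.$$
Indeed, by (1), pairing the second factor with $y\in\mathbf f_\beta$ gives $y\theta_i$ on both sides of the first identity and $\theta_iy$ on both sides of the second. By (3), the left side of (10) is therefore
$$\frac{\gamma_\nu}{t_i\kappa_i}\sum_{b\in\mathcal B_\beta}\Bigl(b^-F_i\otimes b^{*+}A_i-\pi_i^{p(\beta)}F_ib^-\otimes B_ib^{*+}\Bigr).$$
This equals the right side, because $\gamma_\nu/(t_i\kappa_i)=-\pi_i^{p(\beta)}\gamma_\beta$.

The map $a\otimes b\mapsto\tau(b)\otimes\tau(a)$ is an anti-automorphism of $U\otimes U$. It fixes each $\Theta_\nu$, since the form is symmetric and $\sigma$-invariant. It sends $\Delta F_i$ to $\overline\Delta E_i$ and $\overline\Delta F_i$ to $\Delta E_i$. So it turns the identity for $F_i$ into the identity for $E_i$.

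*Uniqueness.* Suppose two solutions differ, and let $\nu\ne0$ have minimal height among the degrees where they differ. Write their difference in degree $\nu$ as $\sum_ax_a^-\otimes u_a$, with $0\ne x_a\in\mathbf f_\nu$ and the $u_a\in U^+_\nu$ linearly independent.

By minimality and the identity for $E_i$, this difference commutes with $E_i\otimes1$. Hence $E_ix_a^-=\pm x_a^-E_i$ for all $i$. Thus $x_a=x_a^-\cdot1$ is singular in every $M(\lambda)$. Lemma 2 gives $\Gamma(\lambda,\lambda-\nu')=0$ for all $\lambda\in X$. This is impossible, since the linear part of this function of $\lambda$ is $2\langle\sum_i\nu_id_i\,i,\lambda\rangle$, which is not identically zero. ∎

## 7. The simple modules

**Corollary** ([CHW, Corollary 3.3.3]). *Assume the datum is bar-consistent. For each $\pi=\pm1$, the modules*
$$V(\lambda)=M(\lambda)\Big/\sum_i\mathbf f\,\theta_i^{\langle i,\lambda\rangle+1},\qquad\lambda\text{ dominant},$$
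*form a complete list, without repetition, of the simple integrable modules in $\mathcal O$.*

*Proof.* The vector $\theta_i^{\langle i,\lambda\rangle+1}$ is killed by $E_i$, by (8), and by $E_j$ for $j\ne i$, by (2). So $V(\lambda)$ is a module of highest weight $\lambda$. The $E_i$ are locally nilpotent on it for weight reasons.

For the $F_i$ we use the usual Serre calculation. For $j\ne i$, put $y_0=\theta_j$ and $y_{s+1}=\theta_iy_s-\chi(i,si+j)y_s\theta_i$. Induction on $s$ gives
$$r_l(y_s)=0\quad(l\ne j),\qquad r_j(y_s)=\prod_{a=0}^{s-1}\bigl(1-\chi(i,i)^a\chi(i,j)^2\bigr)\,\theta_i^s.$$
The factor with $a=-a_{ij}$ vanishes. By (1), $y_s=0$ in $\mathbf f$ for $s>-a_{ij}$.

Since $\theta_iy_s\in ky_{s+1}+ky_s\theta_i$, it follows that $\theta_i^n\theta_j\in\mathbf f\,\theta_i^{n+a_{ij}}$ for $n\ge-a_{ij}$. So the vectors of $V(\lambda)$ killed by a power of $F_i$ form a subspace stable under all $F_j$. This subspace contains the generator, hence is all of $V(\lambda)$. Thus $V(\lambda)$ is integrable, and it is simple by §5.

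Conversely, a simple integrable module in $\mathcal O$ contains a singular vector, whose weight $\lambda$ is dominant. The module is then the unique simple quotient of $M(\lambda)$, which is $V(\lambda)$. The highest weight distinguishes these modules. ∎

Bar-consistency cannot simply be dropped from the corollary. If $\pi=-1$ and $d_i\not\equiv p(i)\pmod 2$, then (9) forces $\langle i,\lambda\rangle$ to be even.
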